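\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The optimal growth condition for a uniform bound\\ in a thermo-diffusive system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the nondecreasing functions $\Gamma$ such that the thermo-diffusive system has uniformly bounded solutions for all reaction rates $0\le g\le\Gamma$. The criterion is the divergence of an explicit integral that depends on the dimension and on the ratio of the diffusivities. When the integral converges, a smooth rate $g\le \Gamma$ produces blow-up in finite time.
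\end{abstract}

\section{Introduction}

\subsubsection*{The thermo-diffusive system}

A fuel of concentration $u$ that burns at the temperature $v$ is described by the system
\be\label{sys}
\partial_tu=\nu\Delta u-ug(v),\qquad \partial_tv=\kappa\Delta v+ug(v),\qquad x\in\Rm^n,
\ee
with $\nu,\kappa>0$ and a locally Lipschitz rate $g\ge0$. We take measurable initial conditions with
\be\label{data}
0\le u_0(x)\le K,\qquad 0\le v_0(x)\le K.
\ee
There is a unique maximal solution. It satisfies $0\le u\le K$ and $v\ge0$, and can be continued as long as $v$ is bounded. The question is how fast $g$ may grow if $v$ is to remain bounded for all times. For $\nu\ge\kappa$ there is no restriction, by the heat kernel comparison of Martin and Pierre~\cite{MP}. We therefore assume throughout that
\[
L:=\kappa/\nu>1,\qquad\hbox{and set}\qquad \rho_*=\frac{\kappa}{\kappa-\nu}.
\]

\subsubsection*{Earlier bounds on the solutions}

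In bounded domains, polynomial rates were treated by Hollis, Martin and Pierre~\cite{HMP}; see~\cite{Pierre} for a survey. In the whole space, Collet and Xin~\cite{CX} obtained a bound of the order $\log\log t$ for $g(v)=v^m$, and Herrero, Lacey and Vel\'azquez~\cite{HLV} proved global existence up to exponential growth. La, Roquejoffre and Ryzhik~\cite{LRR} proved a bound that is uniform in time for smooth rates with $g(0)=0$ and
\be\label{lrr}
c_1v\le g(v)\le c_2\exp(Zv^\rho),\qquad\rho<1,
\ee
provided that $u_0+v_0$ is bounded away from zero. Leontev and Ryzhik~\cite{LR} removed the last assumption, and relaxed the lower bound in (\ref{lrr}) to $\liminf_{v\to\infty}g(v)>0$. Under this lower bound, Wang~\cite{W1} reached all exponents $\rho<\rho_*$. Douaifia and Abdelmalek~\cite{DA} obtained the same range in bounded convex domains. Neither paper covers $\rho=\rho_*$.

\subsubsection*{Blow-up}

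A formal analysis in~\cite{HLV} suggested that a source on a shrinking sphere can make the temperature blow up at the center while the fuel consumption stays bounded. Wang~\cite{W2} has recently constructed such solutions of (\ref{sys}), with precise asymptotics, for $g(v)=\exp(v^\rho)$ and $\rho>\rho_*$, when $n=1$ and $L$ is sufficiently close to one. To our knowledge, the optimality of $\rho_*$ for general $L$ has remained open, as has the endpoint for every $L$.

\subsubsection*{The main result}

For a nondecreasing function $\Gamma:[0,\infty)\to[2,\infty)$, let
\be\label{crit}
\cI(\Gamma)=\int_2^\infty\Big(\frac{v}{(\log v)^{n/2}\,\log\Gamma(v)}\Big)^{L-1}dv.
\ee

\begin{thm}\label{thm:main}
Let $n\ge1$ and $L>1$.

(i) Suppose that $\cI(\Gamma)=\infty$. For every locally Lipschitz $g$ with $0\le g\le\Gamma$ and every $K>0$, there is $C>0$ such that all solutions to (\ref{sys})--(\ref{data}) are global and satisfy
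\[
0\le u(t,x)\le K,\qquad 0\le v(t,x)\le C,\qquad\hbox{for all $t>0$ and $x\in\Rm^n$.}
\]

(ii) Suppose that $\cI(\Gamma)<\infty$. There are $c>0$, a smooth function $g$ with $g(0)=0$ and $cv\le g(v)\le\Gamma(v)$, and smooth radial initial conditions, bounded above and below by positive constants, such that $v(t,0)\to+\infty$ in a finite time.
\end{thm}

Part (i) requires no lower bound on $g$ or on $u_0+v_0$. The example in part (ii) satisfies all the lower bounds assumed in~\cite{LRR,LR,W1}. For the scale of growth in (\ref{lrr}), the theorem reads as follows.

\begin{cor}\label{cor:power}
Let $c_2,Z,\rho>0$. The solutions to (\ref{sys})--(\ref{data}) are global and uniformly bounded for all $K$ and all locally Lipschitz $g$ with $0\le g(v)\le c_2\exp(Zv^\rho)$ if and only if
\[
\rho<\rho_*,\qquad\hbox{or}\qquad \rho=\rho_*\ \hbox{ and }\ \frac\kappa\nu\le1+\frac2n.
\]
\end{cor}

Indeed, $(\rho_*-1)(L-1)=1$, so at $\rho=\rho_*$ the integrand in (\ref{crit}) is comparable to $v^{-1}(\log v)^{-n(L-1)/2}$. Multiplying $g$ by a constant amounts to a parabolic rescaling.

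Thus, the endpoint depends on the dimension. Together with~\cite{W2}, the corollary also shows that for $n=1$, $L$ close to one and $g(v)=\exp(v^\rho)$, all solutions are bounded exactly when $\rho\le\rho_*$. We stress that the rate in part (ii) is not monotone. The theorem settles which upper bounds on $g$ suffice. It does not decide whether $\exp(v^\rho)$ itself produces blow-up when $L$ is far from one.

\subsubsection*{Outline of the proof and organization of the paper}

For part (i), we split the temperature at a given point into the contributions of the dyadic parabolic scales. Section~\ref{sec:pot} contains the basic estimates. The main one says that the energies of the two heat potentials are comparable, although the potentials themselves are not. In Section~\ref{sec:scales} we deduce that a high temperature can only be reached if it keeps pace with the growth of $\Gamma$ at \emph{every} intermediate small scale. We also show that the large scales contribute a bounded amount. In Section~\ref{sec:bound} we compute the fuel needed at each scale, using the splitting along a paraboloid from~\cite{W1}; a dyadic decomposition also appears in~\cite{DA}. Hardy's inequality then leads to (\ref{crit}).

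For part (ii), we use the shrinking sphere of~\cite{HLV,W2}, described in Section~\ref{sec:flame}. The construction in~\cite{W2} requires a long spectral analysis of the reaction layer. We avoid it by placing narrow notches in the graph of $g$. A notch holds the maximum of $v$ at a given level for a prescribed time, and is invisible where $v$ has a slope. A related effect is known in homogenization~\cite{CDN}. Under this cap on the temperature, the flame burns only a small part of the fuel, and the equation for $v$ is nearly scalar. The fuel is estimated in Section~\ref{sec:fuel}. In Section~\ref{sec:construct} we choose $g$ between the notches, one interval at a time, so as to steer the flame along the desired path.

{\bf Notation.} The constants $c,C>0$ may change from line to line. We write $A\asymp B$ if $cB\le A\le CB$, and
\[
\varpi(s)=(\log(e+s))^{-n(L-1)/2}.
\]
After rescaling $x$, we take $\kappa=1$ and $\nu=1/L$. The heat kernel with the diffusivity $D$, extended by zero to $t\le0$, is $G_D$. Note that
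\be\label{kernels}
G_1(t,x)=\nu^{n/2}e^{(L-1)|x|^2/(4t)}G_\nu(t,x),\qquad\hbox{so that}\qquad G_\nu\le L^{n/2}G_1.
\ee
We use the comparison principle, the mean value inequality for subsolutions, and the Harnack inequality with a bounded right side for the heat equation, as in~\cite{Lieberman}.

\section{Estimates on the heat potentials}\label{sec:pot}

In this section and the next, the constants depend only on $n$ and $L$. Fix a time $t$ in the interval of existence and a point $x$. Let $q=ug(v)$ at the times in $(0,t]$, and $q=0$ at all other times. By the Duhamel formula, the space-time convolutions $F=G_\nu*q$ and $H=G_1*q$ satisfy
\be\label{duh}
0\le F\le K\ \hbox{ in }\Rm\times\Rm^n,\qquad H\le v\le H+K\ \hbox{ in }(0,t]\times\Rm^n.
\ee
We set
\[
Q_r=(t-r^2,t]\times B(x,r),\quad q_r=q\one_{Q_r},\quad E(r)=r^{-n}\int_{Q_r}q,\quad M(r)=[G_1*(q-q_r)](t,x).
\]
Thus, $M(r)$ is the heat that $(t,x)$ receives from outside $Q_r$. It is nonincreasing, with $M(0+)=H(t,x)$ and $M(\infty)=0$. The first lemma is a form of the BMO bound of~\cite{HLV,LRR}.

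\begin{lem}\label{lem:basic}
There is $C_1$ such that, for all $r>0$,
\be\label{carl}
E(r)\le C_1K,\qquad M(r/2)-M(r)\le C_1E(r),
\ee
and
\be\label{local}
|H-M(r)-G_1*q_r|\le C_1K\quad\hbox{in }Q_{r/2}.
\ee
\end{lem}
{\bf Proof.} The first bound follows from $F(t+r^2,x)\le K$, since $G_\nu(t+r^2-s,x-y)\ge cr^{-n}$ for $(s,y)\in Q_r$. The second holds because $G_1(t-s,x-y)\le Cr^{-n}$ outside $Q_{r/2}$. For $(t',x')\in Q_{r/2}$ and $(s,y)\in Q_{2^{j+1}r}\setminus Q_{2^jr}$, $j\ge0$, the bounds on the derivatives of the heat kernel give
\[
|G_1(t'-s,x'-y)-G_1(t-s,x-y)|\le C2^{-j}(2^jr)^{-n}.
\]
We integrate against $q$, use the bound on $E$, and sum over $j$ to get (\ref{local}).~$\Box$

\begin{lem}\label{lem:energy}
For all $r>0$, we have $\displaystyle\int q_r\,(G_1*q_r)\le LK\int q_r$.
\end{lem}
{\bf Proof.} Plancherel's identity, applied in $x$ and then in $t$, gives
\[
\int q_r\,(G_D*q_r)=c_n\iint\frac{D|k|^2}{\omega^2+D^2|k|^4}\,|\widehat{q_r}(\omega,k)|^2\,d\omega\,dk.
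\]
The multiplier with $D=1$ is at most $L$ times the multiplier with $D=\nu$. It remains to note that $G_\nu*q_r\le F\le K$.~$\Box$

\section{From the large scales to the pointwise values}\label{sec:scales}

We first show that the temperature gains only a bounded amount below any scale at which the reaction is slow.

\begin{prop}\label{prop:reg}
Let $g\le\Gamma$. There is $C_2$ such that if $r^2\Gamma(M(r)+C_2K)\le1$ for some $r>0$, then $v(t,x)\le M(r)+C_2K$.
\end{prop}
{\bf Proof.} We may assume that $C_1\ge|B(0,1)|$. Set $C_2=1+C_1+2C_1^2+2^{n+2}L$ and $r_j=2^{-j}r$. We claim that
\be\label{decay}
E(r_j)\le C_1K2^{-j}\quad\hbox{for all }j\ge0.
\ee
This is true for $j=0$. If it holds up to the index $j$, then $M(r_j)\le M(r)+2C_1^2K$ by (\ref{carl}). By Lemma~\ref{lem:energy}, the set where $G_1*q_{r_j}>2^{n+2}LK$ carries at most the fraction $2^{-n-2}$ of the mass of $q_{r_j}$. On the rest of $Q_{r_{j+1}}$, we have $v\le M(r)+C_2K$ by (\ref{duh}) and (\ref{local}), whence $q\le Kr^{-2}$. Therefore,
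\[
E(r_{j+1})\le\tfrac14E(r_j)+C_1K4^{-j-1}\le C_1K2^{-j-1},
\]
which proves (\ref{decay}). Letting $j\to\infty$, we obtain $H(t,x)\le M(r)+2C_1^2K$.~$\Box$

At the large scales, a hot region runs out of fuel. This mechanism was used in~\cite{LR}. In the form below, it needs $g$ to be positive only on one bounded interval.

\begin{prop}\label{prop:large}
There is $C_3\ge1$ such that if $g\ge g_0>0$ on $[K,C_3K]$, then $M(r)\le C_3K$ for all $r\ge C_3g_0^{-1/2}$.
\end{prop}
{\bf Proof.} We may assume that $M(r)>(C_1+1)K$. Let $r'$ be the largest of the numbers $2^ir$ with $M(r')>(C_1+1)K$. Then $M(r')\le CK$ by (\ref{carl}), and $H>K$ in $Q_{r'/2}$ by (\ref{local}). In particular, $Q_{r'/2}$ lies in the positive times, and $v>K$ there.

Set $r_j=4^{-j}r'/2$ and $U_j=\sup_{Q_{r_j}}u$. Testing the equation for $u$ with a cut-off function gives $E(r_j/2)\le CU_j$, and so $E(r_{j+1})\le CU_j$. Suppose that $U_i\le2^{-i}K$ for all $i\le j$. Then (\ref{carl}) implies that
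\be\label{Mj}
M(r_j)\le M(r')+CK+C\sum_{i<j}U_i\le C'K,
\ee
with $C'$ independent of $j$ and $C_3$. Since $\int_{Q_{r_j}}G_1*q_{r_j}\le r_j^2\int q_{r_j}$, we see from (\ref{local}) that the average of $v$ over $Q_{r_j/2}$ is at most $CK$. Hence, $v>C_3K$ on at most the fraction $C/C_3$ of this cylinder. On the rest of it, $u\le q/g_0$. The mean value inequality for the subsolution $u$ yields
\[
U_{j+1}\le\frac{C}{|Q_{r_j/2}|}\int_{Q_{r_j/2}}u\le C\Big(\frac1{C_3}+\frac1{g_0r_j^2}\Big)U_j\le\frac{U_j}{2},
\]
provided that $r_j\ge r$ and $C_3$ is large. Thus, (\ref{Mj}) holds for the first $j$ with $r_j<r$, and $M(r)\le M(r_j)\le C'K$.~$\Box$

\section{The proof of the uniform bound}\label{sec:bound}

It is convenient to rewrite (\ref{crit}) in terms of $b_k=\inf\{v\ge0:\Gamma(v)>4^k\}\in[0,\infty]$.

\begin{lem}\label{lem:series}
We have $\cI(\Gamma)<\infty$ if and only if $\sum_{k\ge1}(b_k/k)^L\varpi(k)<\infty$.
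\end{lem}
{\bf Proof.} Let $\phi=\log_4\Gamma\ge1/2$. By Fubini's theorem, the series equals
\[
L\int_0^\infty v^{L-1}\sum_{k\ge\phi(v)}k^{-L}\varpi(k)\,dv\asymp\int_0^\infty\Big(\frac v{\phi(v)}\Big)^{L-1}\varpi(\phi(v))\,dv.
\]
We have to compare this with the same integral with $\varpi(v)$ in place of $\varpi(\phi(v))$. If $\phi(v)<v$, the interval $[v/2,v]$ contributes at least $cv\varpi(v)$ to each integral. So, if either of them converges, then $\phi(v)\ge v$ for large $v$. Let $A=1+2/(L-1)$. Where $v\le\phi(v)\le v^A$, the two integrands are comparable. Where $\phi(v)>v^A$, both are at most $v^{-2}$.~$\Box$

{\bf Proof of Theorem~\ref{thm:main}(i).} If $g$ vanishes at a point $v_*\in[K,C_3K]$, then $v\le v_*$ by the comparison principle. Otherwise, Proposition~\ref{prop:large} and (\ref{carl}) give
\[
M(1)\le B,
\]
with $B$ independent of $(t,x)$ and of the solution. In the rest of the proof, the constants may depend on $K$ and $B$. For $k\ge1$, let $H_k$ and $F_k$ be the contributions of the shell $Q_{2^{1-k}}\setminus Q_{2^{-k}}$ to $H(t,x)$ and $F(t,x)$. We have $H_k\le C$ and $\sum_kF_k\le K$.

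Given $m\ge1$, we split this shell according to whether $|x-y|\le m\sqrt{t-s}$ or not. On the first part we use (\ref{kernels}). On the second part $|x-y|\ge2^{-k}$, and so
\[
G_1(t-s,x-y)\le C|x-y|^{-n}\sup_{z\ge m}z^ne^{-z^2/4}\le C2^{kn}m^ne^{-m^2/4}.
\]
Together with (\ref{carl}), this gives
\[
H_k\le e^{(L-1)m^2/4}F_k+C_*m^ne^{-m^2/4}.
\]
We take $C_*$ so large that $H_k\le C_*e^{-1/4}$. If $H_k\ge1/k$, choose $m\ge1$ with $C_*m^ne^{-m^2/4}=H_k/2$. Then $m^2\le C\log(e+k)$, and $F_k\ge cH_k^Lm^{-n(L-1)}\ge cH_k^L\varpi(k)$. It follows that
\be\label{cost}
\sum_{k\ge1}H_k^L\varpi(k)\le C\sum_{k\ge1}(F_k+k^{-L})\le C.
\ee

Let $N$ be the first integer $k\ge0$ with $\Gamma(M(2^{-k})+C_2K)\le4^k$. It exists because $M\le H(t,x)<\infty$. For $1\le k<N$, we have
\[
b_k\le M(2^{-k})+C_2K\le C+H_1+\dots+H_k.
\]
As $\varpi$ is decreasing, Hardy's inequality and (\ref{cost}) imply that
\[
\sum_{1\le k<N}\Big(\frac{b_k}k\Big)^L\varpi(k)\le C+C\sum_{k\ge1}\Big(\frac1k\sum_{j\le k}H_j\varpi(j)^{1/L}\Big)^L\le C.
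\]
The full series diverges by Lemma~\ref{lem:series}. Hence, $N$ is bounded independently of $(t,x)$ and of the solution. Now, Proposition~\ref{prop:reg} gives $v(t,x)\le M(2^{-N})+C_2K\le C(1+N)$. This bound also shows that the solution is global.~$\Box$

\section{An imploding flame}\label{sec:flame}

We turn to part (ii), and assume from now on that $\cI(\Gamma)<\infty$. All functions will be radial in $x$, and the blow-up will take place at $t=0$. For $t<0$, we write
\[
\tau=-\log|t|,\qquad\xi=x/\sqrt{|t|}.
\]

\subsection{The flame temperature}

\begin{lem}\label{lem:beta}
There are $c_0>0$ and positive $C^1$ functions $\beta(\tau)$ and $\Theta(\tau)$, with $\Theta'=1/\beta$, such that, with $h=\tau^{-c_0}$, we have for large $\tau$
\be\label{beta}
h^{-10}\le\beta\le\tau h^{10},\qquad0\le\beta'\le\frac\beta\tau,\qquad\Gamma(\Theta(\tau))\ge4^\tau,\qquad\int^\infty\beta^{-L}\varpi(\tau)\,d\tau<\infty.
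\ee
\end{lem}
{\bf Proof.} Let $b(s)$ be piecewise linear, with $b(k)=b_{k+1}$. By Lemma~\ref{lem:series}, $f(s)=b(s)/s$ lies in the Lebesgue space $\mathcal X$ on $[1,\infty)$ with the exponent $L$ and the weight $\varpi$. With $\alpha=(1+1/L)/2$, set
\[
\frac1{\beta(\tau)}=\tau^{-\alpha}+2\int_\tau^\infty\frac{b(s)}{s^2}ds=\tau^{-\alpha}+2\int_1^\infty f(\lambda\tau)\frac{d\lambda}\lambda,\qquad\Theta(\tau)=\int_1^\tau\frac{ds}{\beta(s)}.
\]
As $\|f(\lambda\,\cdot)\|_{\mathcal X}\le\lambda^{-1/L}(1+\log\lambda)^{C}\|f\|_{\mathcal X}$, Minkowski's inequality gives $1/\beta\in\mathcal X$. The integral term in $1/\beta$ is at least $2b(\tau)/\tau$. This gives the bound on $\beta'$, and also $\Theta(\tau)\ge(\tau-1)/\beta(\tau)>b(\tau)$ for $\tau\ge2$, whence $\Gamma(\Theta)\ge4^\tau$. Finally, $\beta^{-L}\varpi$ is decreasing and integrable, so it is $O(1/\tau)$. Thus, $\tau^{1/(2L)}\le\beta\le\tau^\alpha$ for large $\tau$, and we can take $c_0=(L-1)/(20L^2)$.~$\Box$

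In particular, $\Theta\to\infty$ and $\Theta=o(\tau)$. We fix a small $\eps>0$ that depends only on $n$ and is specified in (\ref{eps}) below, and set
\[
a=\tfrac12\eps L^{-n/2},\qquad\delta=h^{5/2},\qquad\sigma=h^4.
\]
The solution will start at a large value $\tau=\tau_0$. For $\tau\le\tau_0$, we freeze $\beta$ and $h$ at their values at $\tau_0$, and continue $\Theta$ linearly.

From now on, the constants may depend on $n$, $L$, $\Gamma$ and $\eps$, but not on $\tau_0$ or on the time. The symbols $o(\cdot)$, $\sim$ and $\ll$ refer to $\tau_0\to\infty$, uniformly in $\tau\ge\tau_*:=\tau_0-2\log\tau_0$. We will often use that $\beta$ and $h$ change by a factor $1+o(1)$ over $\tau$-intervals of length $O(\beta)$, and that negative powers of $h$ dominate all powers of $\log\tau$.

\subsection{The profile}

Let
\[
Y(r)=\int_0^rs^{1-n}e^{s^2/4}\int_0^sz^{n-1}e^{-z^2/4}\,dz\,ds,
\]
so that $Y(|\xi|)$ is smooth and solves $\Delta_\xi Y-\frac12\xi\cdot\nabla_\xi Y=1$. For large $r$, we have $Y\asymp r^{-n}e^{r^2/4}$, and both $Y'/Y$ and $Y''/Y'$ are asymptotic to $r/2$. Define
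\[
\psi=\frac{Y(|\xi|)}{a\beta},\qquad W=\Theta+a(\psi-1),\qquad W_\pm=W\pm\delta(2-\psi),\qquad V=\min(W,\Theta).
\]
The temperature will be close to $V$. As $\partial_t-\Delta=e^\tau(\partial_\tau-\Delta_\xi+\frac12\xi\cdot\nabla_\xi)$, we have $(\partial_t-\Delta)W=-e^\tau a\psi\beta'/\beta$. Since $\delta/\beta\gg1/\tau$, it follows that
\be\label{strict}
(\partial_t-\Delta)W_\pm=\pm(1+o(1))\frac{\delta e^\tau}{a\beta}\qquad\hbox{where }\psi\le2.
\ee
The flame is the sphere $\psi=1$. Its radius is $R(t)=me^{-\tau/2}$, where $Y(m)=a\beta$. The slope of $W$ at the flame is $\mu(t)=e^{\tau/2}Y'(m)/\beta$. The asymptotics of $Y$ give
\be\label{mu}
m^2\asymp\log\tau,\qquad\frac{dm}{d\tau}=O\Big(\frac1{m\tau}\Big),\qquad\mu\asymp me^{\tau/2},\qquad\frac{d}{d\tau}\log\mu^2=1+O\Big(\frac1\tau\Big),
\ee
and
\be\label{zone}
|\xi|=m+O(\delta/m),\qquad\partial_rW_\pm=(1+O(\delta))\mu\qquad\hbox{where }\psi=1+O(\delta).
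\ee

We divide the time into steps, indexed by $k\in\mathbb Z$:
\[
\tau_{k+1}=\tau_k+h(\tau_k)^2,\qquad t_k=-e^{-\tau_k},\qquad\Theta_k=\Theta(\tau_k),\qquad\ell_k=(t_{k+1}-t_k)^{1/2}.
\]
Then $\ell_k\sim he^{-\tau_k/2}$ and $\Theta_{k+1}-\Theta_k\sim h^2/\beta$. In a bounded number of steps, the flame moves by $o(\ell_k)$. Within a distance $O(\ell_k)$ of the flame, $\partial_rW\sim\mu$. Note also that $\mu\ell_k\asymp mh$, so that $\delta\ll\mu\ell_k\ll1$.

Behind the flame, the fuel is spent on raising the temperature along with $\Theta$. The amount left will be close to
\[
p(t,x)=1-\big(\Theta(\tau)-\Theta(-2\log|x|)\big)_+.
\]
For $k\ge0$, define the radius $r_k$ by $p(t_k,r_k)=3\eps$, and let $\Lambda_k=\tau_k^5e^{-\tau_k/2}$. We have
\be\label{rk}
e^{\beta/4}\le r_ke^{\tau_k/2}\le e^{\beta},\qquad r_k-r_{k+1}\asymp h^2r_k\gg\Lambda_k.
\ee

\subsection{The initial condition}

We prepare the initial condition by running the linear system
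\be\label{lin}
\partial_tu=\nu\Delta u-q,\qquad\partial_tv=\Delta v+q,
\ee
with a prescribed $q$, from $t_*=-e^{-\tau_*}$ to $t_0$. Let $\chi$ be smooth and concave, with $\chi(z)=\min(z,0)$ for $|z|\ge1$. For $t\in[t_*,t_0]$, set
\be\label{prep}
v=\Theta+\beta^{-1}\chi(\beta(W-\Theta)),\qquad q=(\partial_t-\Delta)v=e^\tau\big[(1-\chi')/\beta-\beta\chi''|\nabla_\xi W|^2\big].
\ee
Then $\min(W-1/\beta,\Theta)\le v\le V$ and $0\le q\le C\beta m^2e^\tau$. Where $W\le\Theta-1/\beta$, we have $v=W$ and $q=0$. Let $u$ solve the first equation in (\ref{lin}), with $u(t_*,\cdot)=\max(p(t_*,\cdot),\eps)$.

By (\ref{kernels}), every bounded solution to (\ref{lin}) with $q\ge0$ satisfies, for $t'<t$,
\be\label{mp}
e^{\nu(t-t')\Delta}u(t')-u(t)\le L^{n/2}\big(v(t)-e^{(t-t')\Delta}v(t')\big).
\ee
For $t'=t_*$ and $t\le t_0$, the right side is at most $L^{n/2}(a+o(1))=\eps/2+o(1)$. Hence, $\eps/3\le u\le1$ for $t\le t_0$. The pair $(u,v)(t_0,\cdot)$ is the initial condition in Theorem~\ref{thm:main}(ii).

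\section{A bound on the variations of the fuel}\label{sec:fuel}

Consider a nonnegative radial solution to (\ref{lin}) that continues the above solution up to a time $\bar t\in[t_0,0)$. We call it \emph{admissible} if the following bounds hold up to that time:
\begin{itemize}
\item[(A1)] $0\le q\le\tau^2e^\tau$ everywhere, and $q\le\tau^{-2}e^\tau$ where $\psi\le1/2$.
\item[(A2)] $0\le v\le\Theta+3h^2/\beta$ everywhere.
\item[(A3)] If $k\ge0$, $t\in[t_k,t_{k+1}]$ and $|x|\le r_k+\Lambda_k$, then $|v-V|\le3\delta$. If, in addition, $|x|\ge2R(t)$, then $v\ge\Theta-3h^2/\beta$.
\end{itemize}
For $t\le t_0$ all these bounds hold, with no upper restriction on $|x|$.

\begin{prop}\label{prop:fuel}
Let $\tau_0$ be large. An admissible solution satisfies the following, for all $k\ge0$ and at the times not exceeding $\bar t$.

(i) We have $1-\eps\le u\le1$ where $|\xi|^2\le\tau^{10}$.

(ii) For $t\in[t_k,t_{k+1}]$, we have $u\ge\eps$ where $|x|\le r_k+\ell_k$, and $u\le5\eps$ where $|x|\ge r_{k+1}$.

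(iii) For each fixed $A$, the oscillation of $u$ on the set $\{t_{k-2}\le t\le t_{k+1},\ |\psi-1|\le A\delta\}$ is $o(h^2)$.
\end{prop}

We need a lemma that passes from the temperature to the fuel with a logarithmic loss.

\begin{lem}\label{lem:log}
Let $w$ be bounded and solve $(\partial_t-\Delta)w=f$ in $[t',t]\times\Rm^n$, with $|f|\le Q$. Suppose that $|w(s,y)|\le\lambda(1+|y-x|^2/(t-s))$ for $t'\le s<t$ and all $y$. Then
\[
\Big|\int_{t'}^t[e^{\nu(t-s)\Delta}f(s)](x)\,ds\Big|\le C\lambda\log\Big(2+\frac{Q(t-t')}\lambda\Big).
\]
\end{lem}
{\bf Proof.} The times $s\ge t-\lambda/Q$ contribute at most $\lambda$. For the earlier times, we integrate the identity
\[
e^{\nu(t-s)\Delta}f(s)=\frac d{ds}\big[e^{\nu(t-s)\Delta}w(s)\big]-(1-\nu)\Delta e^{\nu(t-s)\Delta}w(s).
\]
At the point $x$, the bracket is $O(\lambda)$ and the last term is $O(\lambda/(t-s))$.~$\Box$

{\bf Proof of Proposition~\ref{prop:fuel}. Step 1. The fuel at the center.} The function $U(t)=[e^{\nu|t|\Delta}u(t)](0)$ satisfies
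\[
U'(t)=-\int G_\nu(|t|,y)q(t,y)\,dy.
\]
Let us estimate its decrease over an interval $[\tau,\tau+1]$. By (A1), the region $\psi\le1/2$ contributes $O(\tau^{-2})$. Elsewhere, $|\xi|\ge m'$, where $Y(m')=a\beta(\tau)/2$. The first bound in (\ref{carl}) uses only (\ref{lin}) and $q\ge0$, $0\le u\le1$, so it applies here. With $r=e^{-\tau/2}$, it shows that the mass of $q$ in $\{jm'r\le|y|\le(j+1)m'r\}$ during this interval is at most $C((j+1)m'r)^n$. On this set, for $j\ge0$, the kernel is at most $Cr^{-n}\exp(-L\max(1,j^2)m'^2/4)$. Summing over $j$, we find that the decrease of $U$ is at most
\be\label{loss}
C\tau^{-2}+Cm'^ne^{-Lm'^2/4}\le C\tau^{-2}+C\beta^{-L}\varpi(\tau).
\ee
As $U(t_*)=1-o(1)$, the last condition in (\ref{beta}) gives $U(t)=1-o(1)$ up to the time $\bar t$. We also note that, since $0\le u\le1$,
\be\label{free}
\big|[e^{\nu(t-t')\Delta}u(t')](x)-U(t')\big|\le C(|x|+|t|^{1/2})|t'|^{-1/2}\qquad\hbox{if }|t'|\ge2|t|.
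\ee

{\bf Step 2. Proof of (i).} Let $|\xi|^2\le\tau^{10}$ and $t'=\max(t_*,\tau^{12}t)$. Then $[e^{\nu(t-t')\Delta}u(t')](x)=1-o(1)$. This follows from (\ref{free}) if $t'>t_*$, and from the formula for $u(t_*,\cdot)$ otherwise. Next, $v(t,x)\le\Theta(\tau)+o(1)$, while $v(t',\cdot)\ge\Theta(\tau)-a-o(1)$ on a ball of radius $e^{c\beta}|t'|^{1/2}$, by (A3) and (\ref{rk}). Hence, (\ref{mp}) gives
\be\label{inner}
u(t,x)\ge1-\eps/2-o(1).
\ee

{\bf Step 3. Proof of (ii).} We claim that $|u-p|\le\eps$ for $t\in[t_k,t_{k+1}]$ and $|x|\le r_k+\ell_k$. If $|\xi|^2\le\tau^{10}$, this follows from (\ref{inner}), since $p=1-o(1)$ there. Otherwise, let $t'=\max(t_*,-\tau^{-9}|x|^2)$, and let $\tau'$ correspond to $t'$. Then $|x|^2\ge\tau^9|t'|$, and $\tau-\tau'\le C\beta$ by (\ref{rk}). We have
\be\label{start}
\big|[e^{\nu(t-t')\Delta}u(t')](x)-p(t',x)\big|\le\eps/2+o(1).
\ee
Indeed, if $t'>t_*$, then $p(t',x)=1-o(1)$, and (\ref{inner}) holds in $B(0,2|x|)$ at the time $t'$. If $t'=t_*$, then $u(t',\cdot)=p(t',x)+o(1)$ in $B(x,|x|/2)$.

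We apply Lemma~\ref{lem:log} to $w=v-\Theta$, with $\lambda=Ch^2/\beta$ and $Q=C\tau^2e^\tau$. By (A2) and (A3), the bound $|w(s,y)|\le\lambda$ can fail only if $|y|\le2R(s)$, or if $s\in[t_j,t_{j+1}]$ and $|y|\ge r_j+\Lambda_j$ for some $0\le j\le k$. At such points, $|y-x|^2/(t-s)\ge c\tau^9$ and $|w|\le C\tau$, so the hypothesis of the lemma holds. The logarithm is $O(\beta)$, and we obtain
\[
\int_{t'}^t[e^{\nu(t-s)\Delta}q(s)](x)\,ds=\Theta(\tau)-\Theta(\tau')+O(h^2)=p(t',x)-p(t,x)+o(1).
\]
Together with (\ref{start}), this proves the claim.

It follows that $u\ge\eps$ for $|x|\le r_k+\ell_k$, and $u\le5\eps$ for $r_{k+1}\le|x|\le r_k$. The maximum principle and an induction on $k$ extend the last bound to $|x|\ge r_k$. The induction starts because $u(t_0)\le e^{\nu(t_0-t_*)\Delta}u(t_*)\le3\eps+o(1)$ for $|x|\ge r_0$.

{\bf Step 4. Proof of (iii).} Take two points $(t^i,x^i)$, $i=1,2$, in the given set. We may assume that $x^1$ and $x^2$ lie on the same ray. For $-\tau_k\le s\le-1$, let
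\[
(u_i,v_i,V_i)(s,z)=(u,v,V)(|t^i|s,\ x^i+|t^i|^{1/2}z).
\]
The times involved are later than $t_*$. Each pair $(u_i,v_i)$ solves (\ref{lin}) with a source of size $O(\tau^2)$.

In the variables $(\tau,\xi)$, we have $|\nabla_\xi V|\le Cm$ and $|\partial_\tau V|\le C/\beta$. By (\ref{mu}) and (\ref{zone}), the $\xi$-coordinates of the two points differ by $O(\delta/m)$. Hence, $|V_1-V_2|\le C\delta$. We deduce that $|v_1-v_2|\le C\delta$ for $|z|^2\le\tau^3|s|$, while $|v_1-v_2|\le C\tau$ everywhere. By Lemma~\ref{lem:log}, the integral terms in the Duhamel formulas for $u_1(-1,0)$ and $u_2(-1,0)$ differ by $O(\delta\log\tau)$. By (\ref{free}), the other terms equal $U(\tau_kt^i)+O(m\tau^{-1/2})$. These two values of $U$ differ by $O(1/\beta)$, according to (\ref{loss}). All these errors are $o(h^2)$.~$\Box$

\section{Construction of the reaction rate}\label{sec:construct}

\subsection{The definition of the rate}\label{sec:def}

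Choose $C_n$ so that $\int_0^{\ell^2}e^{s\Delta}\one_\Sigma\,ds\le C_n\eps\ell^2$ for every spherical shell $\Sigma$ of thickness $2\eps\ell$. This is possible because $e^{s\Delta}\one_\Sigma\le C\eps\ell/\sqrt s$, with $C$ depending only on $n$. We fix $\eps$ and $\vartheta$ so that
\be\label{eps}
\vartheta=(17+2C_n)\eps,\qquad\vartheta+\eps\le\frac1{16(n+1)}.
\ee

Let $J(v)=\int_0^vg$. A thin flame that brings the temperature up to $\Theta$ has a slope close to $(2uJ(\Theta))^{1/2}$. This is the classical flame relation, see~\cite{CV}. We want this slope to be slightly above $\mu$ when the flame is late, and slightly below $\mu$ when it is early. Accordingly, let $e_j\in\{-1,0,1\}$ be the sign of $v-W$ at the time $t_j$ and the radius $R(t_j)-\ell_j$. Note that $e_j=0$ for $j\le0$. For $k\ge0$, set
\be\label{target}
\bar e_k=\frac1{40}\sum_{j=k-42}^{k-3}e_j,\qquad J_k=\frac{\mu(t_k)^2}{2u(t_{k-1},R(t_{k-1}))}\exp\big(-10h(\tau_k)^2\bar e_k\big).
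\ee
The number $J_{k+1}$ is determined by the solution up to the time $t_k$.

On $[0,\Theta_0]$ we take $g(v)=v(1+A_0e^{\beta(\tau_0)(v-\Theta_0)})$, with $A_0>0$ such that $J(\Theta_0)=J_0$. To define $g$ on $[\Theta_k,\Theta_{k+1}]$, let
\[
\eta_k=\tau_k\ell_k^2,\qquad\gamma_k=\frac{J_{k+1}-J(\Theta_k)}{\Theta_{k+1}-\Theta_k}.
\]
Note that $\eta_k\le\tau_ke^{-\tau_k}$. With a parameter $\omega_k\in[\vartheta,2]$, we set
\be\label{notch}
g=\tau_k\ \hbox{ on }[\Theta_k+\eps\eta_k,\ \Theta_k+\omega_k\eta_k],\qquad g=\gamma_k\ \hbox{ on }[\Theta_k+(\omega_k+\eps)\eta_k,\ \Theta_{k+1}].
\ee
The first interval is the notch. On the two remaining intervals of length $\eps\eta_k$, we interpolate smoothly. The values lie between $\tau_k$ and $2g(\Theta_k)$ on the first one, and between $\tau_k$ and $\gamma_k$ on the second. The first interpolation does not depend on $\gamma_k$ and $\omega_k$, and the second is translated with $\omega_k$. Thus, $g$ is known on $[0,\Theta_k+\vartheta\eta_k]$ before step $k$ begins.

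We will keep the solution in the trap
\be\label{trap}
\min(W_-,\Theta_k)\le v\le W_+\qquad\hbox{for }t\in[t_k,t_{k+1}]\hbox{ and }|x|\le r_k.
\ee

\begin{prop}\label{prop:ind}
If $\tau_0$ is large, the numbers $\omega_k$ can be chosen so that, for each $k\ge0$, the solution to (\ref{sys}) that starts at $t_0$ has the following properties.

(a) $v\le\Theta_k+\vartheta\eta_k$ for $t\le t_k$.

(b) $v\ge\min(W_-,\Theta_k)$ for $\max(t_0,t_k-\eps\ell_k^2)\le t\le t_k$ and $|x|\le r_k+2\Lambda_k$.

(c) The solution is admissible up to $t_k$, and (\ref{trap}) holds in the steps $0,\dots,k-1$.
\end{prop}

For $k=0$ this follows from (\ref{prep}). We assume it for some $k$ and prove it for $k+1$. Below, $\ell=\ell_k$.

Proposition~\ref{prop:fuel}, (\ref{mu}) and the bound $|\bar e_{j+1}-\bar e_j|\le1/20$ show that $J_j\asymp\mu(t_j)^2$ and
\[
h(\tau_j)^2/3\le\log(J_{j+1}/J_j)\le2h(\tau_j)^2\qquad\hbox{for }0\le j\le k.
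\]
The notches are exponentially narrow. Therefore, for these $j$ and any $\omega_k$,
\be\label{gamma}
\gamma_j\asymp\beta(\tau_j)\mu(t_j)^2,\qquad J(\Theta_{j+1})=(1+O(e^{-\tau_j/2}))J_{j+1}.
\ee
During step $k$, we temporarily set $g=\tau_{k+1}$ on $[\Theta_{k+1}+\eps\eta_{k+1},\infty)$. By (a), neither this nor the choice of $\omega_k$ affects the solution before $t_k$. As $g$ is now bounded, the solution exists on $[t_k,t_{k+1}]$ and depends continuously on $\omega_k$.

Let us record some bounds that hold for every $\omega_k\in[\vartheta,2]$. By (\ref{gamma}) and the form of $g$ on $[0,\Theta_0]$, we have $g(\Theta(\tau'))\le\tau_0+C\beta m^2e^{\tau'}$ for $\tau'\le\tau_{k+1}$. Since $\beta\sigma\ge h^{-6}$, this gives
\be\label{gsmall}
g\le C\gamma_k\ \hbox{ everywhere},\qquad g(v)\le\tau_k^{-3}e^{\tau_k}\ \hbox{ for }v\le\Theta_k-\sigma/2.
\ee
For $i\in\{k,k+1\}$ and $\Theta_i-1\le v\le\Theta_i$, we have $g/J\ge c\beta$ on at least half of $[v,\Theta_i]$. Hence,
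\be\label{Jdecay}
J(v)\le e^{-c\beta(\Theta_i-v)}J(\Theta_i).
\ee
As $u\le1$, the function $\Theta_{k+1}+\eps\eta_{k+1}+\tau_{k+1}(t-t_k)$ is a supersolution, and so
\be\label{cap}
v\le\Theta_{k+1}+2\eta_{k+1}\qquad\hbox{for }t\le t_{k+1}.
\ee
Finally, (b) and the inequality $v(t)\ge e^{(t-t_k)\Delta}v(t_k)$ imply that
\be\label{tail}
v\ge\Theta_k-\tau_k^{-2}\qquad\hbox{for }t\in[t_k,t_{k+1}]\hbox{ and }\big||x|-r_k\big|\le\Lambda_k.
\ee
Here, $\tau_k^{-2}\ll h^2/\beta$. By (\ref{gsmall}), (\ref{cap}) and (\ref{tail}), the solution remains admissible for as long as (\ref{trap}) holds, so that Proposition~\ref{prop:fuel} is available.

\subsection{Steering the flame}

The next lemma improves (\ref{trap}) near the flame. Each side of the trap is protected either by the choice of $J_k$, or by a recent measurement $e_j$ and the Harnack inequality. The second argument is borrowed from the regularity theory of free boundaries, see~\cite{DS}.

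\begin{lem}\label{lem:steer}
Suppose that (\ref{trap}) holds up to a time $\bar t\in[t_k,t_{k+1}]$. Then, at the time $\bar t$,
\be\label{improve}
v\ge\Theta_k\ \hbox{ where }W_-\ge\Theta-3\sigma\hbox{ and }|x|\le r_k,\qquad v<W_+\ \hbox{ where }W_+\ge\Theta_k-\sigma.
\ee
\end{lem}
{\bf Proof. Step 1. The inner profile.} For the lower bound, set $i=k$, $\Theta^*=\Theta_k$ and $J^*=J(\Theta_k)$. For the upper bound, set $i=k+1$, $\Theta^*=\Theta_{k+1}+2\eta_{k+1}$ and $J^*=(1+h^3)J(\Theta_{k+1})$. Let $P$ be the inverse of the function
\[
v\mapsto\Theta^*-\int_v^{\Theta^*}\big(1-J(s)/J^*\big)^{-1/2}ds.
\]
Then $P'=(1-J(P)/J^*)^{1/2}$ and $P''=-g(P)/(2J^*)$. By (\ref{Jdecay}), we have
\be\label{P}
z\le P(z)\le z+C/\beta\qquad\hbox{for }\Theta^*-1/2\le z\le\Theta^*.
\ee
In the case of the upper bound, the interval $[\Theta_{k+1},\Theta^*]$ adds only $O(\eta_{k+1}h^{-3/2})$ to the integral. In the case of the lower bound, $P'(\Theta^*)=0$, and we extend $P$ by the constant $\Theta^*$ to a $C^{1,1}$ function.

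{\bf Step 2. The correction.} Let $d=\sqrt\eps\,\ell/2$, and
\[
X=(|x|-R(t_k))/d,\qquad S=4+(t-\bar t)/d^2.
\]
We work in the box $|X|\le1$, $0\le S\le4$, cut off at $t=t_0$ if it reaches that time. By (b) and (c), the inequalities in (\ref{trap}) hold in the whole box. Set
\[
\zeta=\lambda(S-3+\varsigma X+X^2),
\]
and take $Z=W_-+\zeta$ for the lower bound, and $Z=W_+-\zeta$ for the upper bound. The numbers $\lambda>0$ and $\varsigma$ are chosen as follows.

\emph{Case 1: $\bar e_k=-1$ for the lower bound, or $\bar e_{k+1}=1$ for the upper bound.} We take $\lambda=h^{7/2}$ and $\varsigma=4$.

\emph{Case 2: otherwise.} For the lower bound, there is $j\in[k-42,k-3]$ with $e_j\ge0$, so that $v-W_-\ge\delta$ at the point where $e_j$ is measured. In the region
\[
t_{k-43}\le t\le\bar t,\qquad R(t_k)-2\ell\le|x|\le R(t_k)-d/2,
\]
we have $W_-\le v\le W_+\le\Theta_k-\sigma$. By (\ref{strict}) and (\ref{gsmall}), or (\ref{prep}) for $t\le t_0$, we have $\ell^2|(\partial_t-\Delta)(v-W_-)|\ll\delta$ there. The Harnack inequality and the radial symmetry give $v-W_-\ge4c_1\delta$ on the side $X=-1$ of the box, with a constant $c_1\in(0,1/10)$. For the upper bound, some $j\in[k-41,k-2]$ has $e_j\le0$, and we get $W_+-v\ge4c_1\delta$ on that side in the same way. We take $\lambda=c_1\delta$ and $\varsigma=-1$.

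In both cases, $\sigma\ll\lambda\le\delta$, and $(\partial_t-\Delta)\zeta=-(1+o(1))\lambda/d^2<0$. Also, $Z>\Theta^*$ for $X\ge1/2$.

{\bf Step 3. The differential inequality.} Where $Z<\Theta^*$, we have
\be\label{barrier}
(\partial_t-\Delta)P(Z)-ug(P(Z))=P'(Z)(\partial_t-\Delta)Z+\Big(\frac{|\nabla Z|^2}{2J^*}-u\Big)g(P(Z)).
\ee
We need the right side to be nonpositive for the lower bound, and nonnegative for the upper bound. The first term has the correct sign by (\ref{strict}). Where $Z\le\Theta^*-\sigma$, its size is at least $c\delta e^\tau/\beta$, and it dominates the second term by (\ref{gsmall}).

Where $\Theta^*-\sigma\le Z<\Theta^*$, we have $\psi=1+O(\delta)$ and $X=o(1)$. By Proposition~\ref{prop:fuel}, (\ref{mu}), (\ref{zone}), (\ref{target}) and (\ref{gamma}),
\[
\frac{2uJ^*}{\mu(t)^2}=\exp\big(\tau_i-\tau-10h^2\bar e_i+o(h^2)\big),\qquad\frac{|\nabla Z|}{\mu(t)}=1+O(\delta)\pm(\varsigma+o(1))\frac{\lambda}{\mu d}.
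\]
Here, $|\tau_i-\tau|\le2h^2$, and the plus sign belongs to the lower bound. In Case 1, $\lambda/(\mu d)\ll h^2$, and the term with $\bar e_i$ decides the comparison. In Case 2, $\lambda/(\mu d)\asymp h^{3/2}/m\gg h^2$, and the term with $\varsigma=-1$ decides it. In both cases, $|\nabla Z|^2\le2uJ^*$ for the lower bound, and $|\nabla Z|^2\ge2uJ^*$ for the upper bound, as required.

{\bf Step 4. The comparison.} For the lower bound, $P(Z)$ is thus a subsolution in the whole box. We check that $P(Z)\le v$ on the parabolic boundary, using (\ref{P}) and $1/\beta\ll\lambda$. Where $X\ge1/2$, we have $v\ge\Theta_k$ by (\ref{trap}). On $\{S=0,\ X\le1/2\}$, we have $\zeta\le-\lambda/2$. On $\{X=-1\}$, we have $\zeta\le-2\lambda$ in Case 1, and $\zeta\le3\lambda\le v-W_--\lambda$ in Case 2. If the box is cut off at $t_0$, then $k=0$ and we are in Case 2. The inequality at $t=t_0$ then follows from (\ref{prep}) and $|\zeta|\le\delta/2$.

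For the upper bound, we compare $v$ and $P(Z)$ in the part of the box where $Z<\Theta^*$. On $\{Z=\Theta^*\}$ we use (\ref{cap}). On the rest of the parabolic boundary, $v\le Z\le P(Z)$ by the same bounds on $\zeta$.

Hence, $v\ge P(Z)$ and $v\le P(Z)$, respectively. The first claim in (\ref{improve}) follows from (\ref{trap}) if $W_-\ge\Theta_k$, and the second from (\ref{cap}) if $W_+>\Theta^*$. At the remaining points, $X=o(1)$ and $S=4$, so that $\zeta\ge\lambda/2\gg\sigma$. This and (\ref{P}) give (\ref{improve}).~$\Box$

\subsection{Two lemmas on ignition}

Both lemmas concern a smooth function $w\ge0$.

\begin{lem}\label{lem:ign}
Suppose that, in $[t_1-d^2,t_1]\times B(x_1,d)$, we have $(\partial_t-\Delta)w\ge(2n+2)\lambda/d^2$ wherever $w<\lambda$. Then $w(t_1,x_1)\ge\lambda$. The same is true if the cylinder is cut off at an earlier time at which $w\ge\lambda$.
\end{lem}
{\bf Proof.} Let $\underline w=\lambda(1-|x-x_1|^2/d^2-(t_1-t)/d^2)$. Then $\underline w\le w$ on the parabolic boundary, $\underline w\le\lambda$, and $(\partial_t-\Delta)\underline w=(2n+1)\lambda/d^2$. So $w-\underline w$ cannot have a negative minimum.~$\Box$

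\begin{lem}\label{lem:spread}
For each $A\ge1$ there is $C_A\ge1$ with the following property. Let $d^2=(2n+2)\lambda/\gamma$, $2d^2\le t''-t'\le3d^2$ and $|x''-x'|\le d$. Suppose that, in $[t'-d^2,t'']\times B(x',3d)$,
\[
0\le(\partial_t-\Delta)w\le A\gamma,\qquad\hbox{and}\qquad(\partial_t-\Delta)w\ge\gamma\ \hbox{ wherever }\lambda/C_A\le w<\lambda.
\]
If $w(t',x')\ge\lambda$, then $w(t'',x'')\ge\lambda$.
\end{lem}
{\bf Proof.} By scaling, we may take $d=\lambda=1$. The Harnack inequality in a small cylinder gives $w(t'+r^2,\cdot)\ge c$ in $B(x',r)$, with $r<1/2$ and $c$ depending only on $A$ and $n$. Comparing $w$ with the Dirichlet heat flow in $B(x',3)$, we obtain $w\ge1/C_A$ in $[t'+1,t'']\times B(x',2)$. Now apply Lemma~\ref{lem:ign} at $(t'',x'')$.~$\Box$

\subsection{The proof of Proposition~\ref{prop:ind}}

{\bf Step 1. The trap holds for every $\omega_k$.} Let $\bar t\le t_{k+1}$ be the largest time up to which (\ref{trap}) holds. By (b) and (c), $\bar t\ge t_k$. We show that the trap persists beyond $\bar t$ if $\bar t<t_{k+1}$.

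At the time $\bar t$, we have $v<W_+$ everywhere. This is (\ref{improve}) where $W_+\ge\Theta_k-\sigma$. Elsewhere, $W_+-v$ is a nonnegative strict supersolution to the heat equation, by (\ref{strict}) and (\ref{gsmall}), and so cannot vanish. Similarly, $v>W_-$ where $W_-<\Theta_k$. If $\bar t=t_0$, both facts follow from (\ref{prep}).

Next, $v(\bar t,x)\ge\Theta_k$ for $r_k\le|x|\le r_k+\ell/2$. To see this, apply Lemma~\ref{lem:ign} to $w=v-\Theta_k+\tau_k^{-2}$ with $\lambda=\tau_k^{-2}$, cutting the cylinder off at $t_k$ if necessary. We have $w\ge0$ by (\ref{tail}). Where $w<\lambda$, we have $g(v)\ge c\gamma_k$ and $u\ge\eps$, so we can take $d\ll\ell$.

Together with (\ref{improve}), this shows that $v(\bar t,\cdot)\ge\Theta_k$ in a neighborhood of the compact set $\{W_-\ge\Theta_k-\sigma,\ |x|\le r_k\}$. At each point of this set, either $v>\Theta_k$, or $v$ has a local minimum in $x$ and $\partial_tv\ge ug(v)>0$. By compactness, (\ref{trap}) persists for a short time. Thus, $\bar t=t_{k+1}$, which proves (c). In addition, (\ref{improve}) holds throughout the step.

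{\bf Step 2. The choice of $\omega_k$.} Consider the set
\[
\mathcal A=[t_k,\ t_{k+1}-3\eps\ell^2]\times\{R(t_k)+\eps\ell\le|x|\le r_{k+1}\}.
\]
If $\omega_k=2$, then $\Theta_k+\vartheta\eta_k+\tau_k(t-t_k)$ is a supersolution during the step, so $\max_{\mathcal A}v<\Theta_{k+1}$.

Let now $\omega_k=\vartheta$ and $|x_1|=2R(t_k)$. In $B(x_1,\ell)$ we have $v\ge\Theta_k$ and $ug(v)\ge\tau_k/2$. Lemma~\ref{lem:ign} with $d=\ell/2$ gives
\[
v\ge\Theta_k+\frac{\eta_k}{16(n+1)}\qquad\hbox{in }[t_k+\ell^2/4,t_{k+1}]\times B(x_1,\ell/2).
\]
By (\ref{eps}) and (\ref{notch}), $g(v)=\gamma_k$ there wherever $v<\Theta_{k+1}$. Since $(\Theta_{k+1}-\Theta_k)/\gamma_k\asymp(\ell/(\beta m))^2\ll\ell^2$, the same lemma gives $v(t_k+\ell^2/2,x_1)\ge\Theta_{k+1}$.

By continuity, we can fix $\omega_k\in[\vartheta,2]$ so that
\be\label{ivt}
\max_{\mathcal A}v=\Theta_{k+1}.
\ee

{\bf Step 3. The new notch is not crossed.} The function $w=(v-\Theta_{k+1}-\eps\eta_{k+1})_+$ vanishes at $t_k$, and satisfies, in the sense of distributions,
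\[
(\partial_t-\Delta)w\le\tau_{k+1}u\one_{\{w>0\}}.
\]
By (\ref{trap}) and (\ref{ivt}), $w$ can be positive only in three places: at the times later than $t_{k+1}-3\eps\ell^2$, in the shell $||x|-R(t_k)|\le\eps\ell$, and in the region $|x|\ge r_{k+1}$, where $u\le5\eps$. The Duhamel formula gives
\[
w\le(3+C_n+5)\eps\tau_{k+1}\ell^2\le(16+2C_n)\eps\eta_{k+1}.
\]
This is (a) for $k+1$.

{\bf Step 4. The new level spreads.} For $j=1,2,3$, let
\[
\Omega_j=\{t_k\le t\le t_{k+1},\ \ W_-\ge\Theta-j\sigma,\ \ |x|\le r_k-(3-j)\ell\}.
\]
The time slices of these sets are annuli, whose inner boundaries move with the speed $O(me^{\tau/2})$. In $\Omega_3$ we have $w:=v-\Theta_k\ge0$ by (\ref{improve}). Moreover, $0\le ug(v)\le C\gamma_k$ there, and $ug(v)\ge\eps\gamma_k$ wherever $3\eta_k\le w\le\Theta_{k+1}-\Theta_k$.

We use Lemma~\ref{lem:spread} with $\gamma=\eps\gamma_k$ and $\lambda=3C_A\eta_k$, so that $d\le C\tau_ke^{-\tau_k}$. By (\ref{ivt}), there is a point $(t',x')\in\mathcal A\subset\Omega_1$ with $v(t',x')=\Theta_{k+1}$. As $v(t_k,\cdot)\le\Theta_k+\eta_k$ and $ug(v)\le C\gamma_k$, we have $t'-t_k\gg d^2$.

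Take any point of $\Omega_2$ with $t\ge t'+\eps\ell^2/2$. After rotating $x'$, we can join $(t',x')$ to it by a path in $\Omega_2$ with the speed at most $Cr_k/\ell^2$. By (\ref{rk}), this speed is much smaller than $1/d$. We divide the path into time intervals with lengths in $[2d^2,3d^2]$, and apply Lemma~\ref{lem:spread} on each of them. All the cylinders involved lie in $\Omega_3$. We conclude that $w\ge3\eta_k$ in $\Omega_2$ for $t\ge t'+\eps\ell^2/2$.

Finally, we apply Lemma~\ref{lem:ign} to $w-3\eta_k$ at the points of $\Omega_1$ with $t\ge t'+\eps\ell^2$. The cylinders have the radius $O(\ell/(\beta m))$. They lie in $\Omega_2$, because $\mu\ell/(\beta m)\ll\sigma$. It follows that
\[
v\ge\Theta_{k+1}\qquad\hbox{in }\Omega_1\cap\{t\ge t_{k+1}-2\eps\ell^2\}.
\]
Where $W_-<\Theta-\sigma$, we have $v\ge W_-$ by (\ref{trap}). As $r_{k+1}+2\Lambda_{k+1}\le r_k-2\ell$, this proves (b) for $k+1$.~$\Box$

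\subsection{The proof of Theorem~\ref{thm:main}(ii)}

Since $\Theta_k\to\infty$, Proposition~\ref{prop:ind} defines a smooth function $g$ on $[0,\infty)$, with $g(0)=0$. By (a), the solution up to the time $t_k$ involves only the values of $g$ that are never changed afterwards. Thus, $(u,v)$ solves (\ref{sys}) on $[t_0,0)$, and (\ref{trap}) gives
\[
v(t,0)\ge\Theta(\tau)-a-2\delta\to+\infty\qquad\hbox{as }t\uparrow0.
\]
For $v\in[\Theta_k,\Theta_{k+1}]$, we have, by (\ref{beta}) and (\ref{gamma}),
\[
v\le\tau_k\le g(v)\le C\beta m^2e^{\tau_k}\le4^{\tau_k}\le\Gamma(\Theta_k)\le\Gamma(v).
\]
On $[0,\Theta_0]$, the function $g$ is bounded and $g(v)\ge v$. Hence, $cv\le cg(v)\le\Gamma(v)$ on $[0,\infty)$ for some $c>0$. The pair $(u,v)(t_0+ct,\sqrt c\,x)$ solves (\ref{sys}) with the rate $cg$, and blows up at the time $|t_0|/c$.~$\Box$

\begin{thebibliography}{99}

\bibitem{CV} L.A. Caffarelli and J.L. V\'azquez, A free-boundary problem for the heat equation arising in flame propagation, Trans. Amer. Math. Soc. {\bf 347}, 1995, 411--441.

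\bibitem{CDN} A. Cesaroni, N. Dirr and M. Novaga, Homogenization of a semilinear heat equation, J. \'Ec. polytech. Math. {\bf 4}, 2017, 633--660.

\bibitem{CX} P. Collet and J. Xin, Global existence and large time asymptotic bounds of $L^\infty$ solutions of thermal diffusive combustion systems on $\Rm^n$, Ann. Sc. Norm. Sup. Pisa Cl. Sci. (4) {\bf 23}, 1996, 625--642.

\bibitem{DS} D. De Silva, Free boundary regularity for a problem with right hand side, Interfaces Free Bound. {\bf 13}, 2011, 223--238.

\bibitem{DA} R. Douaifia and S. Abdelmalek, Global existence and uniform bounds for reaction-diffusion systems with super-exponential nonlinearities on bounded domains, arXiv:2612.17022.

\bibitem{HLV} M.A. Herrero, A.A. Lacey and J.J.L. Vel\'azquez, Global existence for reaction-diffusion systems modelling ignition, Arch. Ration. Mech. Anal. {\bf 142}, 1998, 219--251.

\bibitem{HMP} S.L. Hollis, R.H. Martin and M. Pierre, Global existence and boundedness in reaction-diffusion systems, SIAM J. Math. Anal. {\bf 18}, 1987, 744--761.

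\bibitem{LRR} J. La, J.-M. Roquejoffre and L. Ryzhik, A uniform bound for solutions to a thermo-diffusive system, arXiv:2304.08922.

\bibitem{LR} Leontev and Ryzhik, On the uniform bound of solutions to a thermo-diffusive system, arXiv:2608.19111.

\bibitem{Lieberman} G.M. Lieberman, {\it Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{MP} R.H. Martin and M. Pierre, Nonlinear reaction-diffusion systems, in {\it Nonlinear Equations in the Applied Sciences}, Academic Press, 1992, 363--398.

\bibitem{Pierre} M. Pierre, Global existence in reaction-diffusion systems with control of mass: a survey, Milan J. Math. {\bf 78}, 2010, 417--455.

\bibitem{W1} W. Wang, Uniform bounds for a thermo-diffusive system beyond exponential growth, arXiv:2609.06741.

\bibitem{W2} W. Wang, Blowup profiles for a thermo-diffusive system, arXiv:2612.47828.

\end{thebibliography}
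\end{document}
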